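\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\X{{\mathcal X}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fs{{\mathfrak s}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Limits of complex parallelizable manifolds}
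\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a smooth limit of compact complex parallelizable manifolds need not
be parallelizable, which answers a question of Angella and Tomassini. Such limits
exist exactly in dimension at least four, and they do not exist if the groups
are solvable or perfect. We also describe all smooth limits of a fixed
parallelizable manifold.
\end{abstract}

\section{Introduction}

This paper asks whether triviality of the holomorphic tangent bundle survives
passage to a limit.

A compact connected complex manifold $M$ is \emph{parallelizable} if its
holomorphic tangent bundle is trivial. By Wang's theorem~\cite{Wang},
$M=\Gamma\backslash G$, where $G$ is a simply connected complex Lie group and
$\Gamma$ is a cocompact lattice. The Lie algebra $\fg$ of $G$ is the algebra of
holomorphic vector fields on $M$. It is \emph{perfect} if $[\fg,\fg]=\fg$.

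\begin{defi}
A \emph{family} is a proper holomorphic submersion $\pi:\X\to\Delta$ onto a disc,
with connected fibers $X_t$. If $X_t\simeq M$ for all $t\neq0$, the fiber $X_0$
is called a \emph{smooth limit of $M$}.
\end{defi}

No K\"ahler hypothesis is made on any fiber. Our first two results are:

\begin{theorem}\label{example}
Let $M=\Gamma\backslash G$ be parallelizable. Assume that $G$ is not solvable and
that $M$ has a nonconstant holomorphic map to an elliptic curve. Then $M$ has
infinitely many pairwise nonisomorphic smooth limits which are not parallelizable.
\end{theorem}

\begin{theorem}\label{closed}
Let $\X\to\Delta$ be a family such that $X_{t_k}$ is parallelizable for a sequence
of nonzero $t_k\to0$. Then $X_0$ is parallelizable in each of the following cases:

(i) the Lie algebras of the $X_{t_k}$ are solvable;

(ii) the Lie algebras of the $X_{t_k}$ are perfect.
\end{theorem}

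Theorem~\ref{example} applies to $(\Gamma\backslash SL(2,\CC))\times E^{n-3}$,
where $E$ is an elliptic curve and $n\geq4$. A complex Lie algebra of dimension
at most three is solvable or isomorphic to $\mathfrak{sl}(2,\CC)$. Hence:

\begin{cor}
Parallelizability is closed under limits in families of $n$-dimensional compact
complex manifolds if and only if $n\leq3$.
\end{cor}

The examples come from the following construction. Let $p:M\to Z$ be a
holomorphic map whose fibers are preserved by the right action of a group
$H\to G$. Let $\cP$ be a holomorphic principal $H$-bundle on $Z\times\Delta$,
with cocycle $m_{ij}$ on a cover $(U_i)$. Glue the preimages of the $U_i$ in
$M\times\Delta$ by
$$(x,t)\mapsto \big(x\cdot m_{ij}(p(x),t),\,t\big).$$
This gives a family $M_\cP\to\Delta$, the \emph{twist} of $M$ by $\cP$. Every
smooth limit of $M$ arises in this way:

\begin{theorem}\label{classification}
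Let $M=\Gamma\backslash G$ be parallelizable. Let $H$ be the smallest connected
normal complex subgroup of $G$ with solvable quotient and with compact orbits
in $M$, and put $Z=M/H$. Then, up to shrinking $\Delta$, the families with
$X_t\simeq M$ for all $t\neq0$ are exactly the twists $M_\cP$ by principal
$H$-bundles $\cP$ which are trivial on $Z\times\{t\}$ for all $t\neq0$.
\end{theorem}

\begin{theorem}\label{rigid}
If $G$ is solvable, or if $M$ has algebraic dimension zero, then every smooth
limit of $M=\Gamma\backslash G$ is biholomorphic to $M$.
\end{theorem}

For abelian groups, theorem~\ref{closed} is the theorem of Andreotti, Grauert
and Stoll that a limit of complex tori is a torus~\cite[Theorem 8]{AS}; see
also~\cite{Catanese}. Angella and Tomassini~\cite{AT} proved that a limit of
parallelizable manifolds is parallelizable if the fibers have holomorphic
coframes which are orthonormal for a family of Hermitian metrics extending
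smoothly to $t=0$. They asked whether the metrics can be dispensed with.
Theorem~\ref{example} shows that they cannot. Rollenske~\cite{Rollenske}
determined the deformations in the large of several classes of nilmanifolds; see
also~\cite{Wehler}. Small deformations behave differently, since
parallelizability is not an open condition even in dimension
three~\cite{Nakamura,Ghys,Winkelmann}. We do not classify the limits of families
with varying moduli whose Lie algebras are neither solvable nor perfect.

The proofs run as follows. For theorem~\ref{example} we twist by a trivial rank
two bundle degenerating to an unstable one. The solvable case is an induction
on the dimension. In the other cases we consider the right invariant vector
fields on the universal covers of the $X_t$ which stay holomorphic at $t=0$. We
show that their orbits in $X_0$ are the fibers of a meromorphic map to a
projective manifold. The method, which applies Rosenlicht's theorem to jets, is
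that of Gromov~\cite{Gromov} and Dumitrescu~\cite[Theorem 1.2]{Dumitrescu}; here
it is used along the central fiber, where the parallelism degenerates. A theorem
of Reznikov~\cite{Reznikov} prevents the semisimple part of $G$ from coming from
the projective base, and a comparison of volumes controls the rest.

\section{Families of parallelizable manifolds}

We use the following standard facts about $M=\Gamma\backslash G$;
see~\cite{Winkelmann,Raghunathan}.

(a) \emph{Density.} In any finite dimensional holomorphic representation of $G$,
the images of $\Gamma$ and $G$ have the same Zariski closure.

(b) The group $G$ is unimodular. Like every simply connected complex Lie group,
it embeds as a closed subgroup of some $GL(W)$, and its connected normal complex
subgroups are closed and simply connected, with simply connected quotients.

(c) The group $\Gamma$ meets the nilradical of $G$ in a cocompact lattice. If $G$
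is nilpotent, the same holds for $[G,G]$.

We also need a descent property of forms.

(d) Let $g:X\to Y$ be a surjective holomorphic map of compact manifolds with
connected fibers. A holomorphic one-form on $X$ which vanishes on the general
fibers is the pull-back of a holomorphic form on $Y$. Indeed, it descends over
the regular values, extends in codimension one by taking traces along local
multisections, and then extends by Hartogs' theorem.

Let now $\pi:\X\to\Delta$ be a family of $n$-manifolds. We shrink $\Delta$ freely.
Vector fields and forms are always taken along the fibers of $\pi$, and $T$ is
the relative tangent bundle. Let $\tilde\X$ be the universal cover, $\tilde X_t$
its fibers and $\Gamma$ its group. Fix a section $\sigma$ of $\tilde\X\to\Delta$.

Put $\cO=\CC\{t\}$ and let $\cK$ be its field of fractions. For a vector bundle
$\cW$ on $\X$, we write $\pi_*\cW$ for the stalk at $0$ of the direct image. By
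Grauert's theorem it is a free $\cO$-module. A basis of it restricts to a basis
of $H^0(X_t,\cW)$ for small $t\neq0$, and to linearly independent sections on
$X_0$.

\begin{lemma}\label{line}
Let $t_k\to0$, with $t_k\neq0$.

(i) A line bundle on $\X$ which is trivial on every $X_{t_k}$ is trivial.

(ii) If the $X_{t_k}$ are parallelizable, then $\det T$ is trivial and $X_t$ is
parallelizable for all small $t\neq0$. Moreover, $X_0$ is parallelizable as soon
as it has $n$ holomorphic vector fields, or $n$ holomorphic one-forms, which are
independent at one point.
\end{lemma}

\begin{proof}
(i) A generator of the direct image has no zero on $X_{t_k}$ for large $k$. Its
zero divisor therefore projects to a discrete subset of $\Delta$. After
shrinking, this divisor is contained in $X_0$. It is not $X_0$, so it is empty.

(ii) By (i) there is a nowhere vanishing relative $n$-form $\Omega$. Let
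$\xi_1,\dots,\xi_n$ be a basis of $\pi_*T$. Then $\Omega(\xi_1,\dots,\xi_n)$ is a
nonzero function of $t$ alone, which gives the second assertion. The last one
holds because the canonical bundle of $X_0$ is trivial.
\end{proof}

From now on the $X_t$ are parallelizable for $t\neq0$, and we keep the notation
$\Omega$, $\xi_i$. For $t\neq0$, the manifold $\tilde X_t$ is a group $G_t$ with
identity $\sigma(t)$, and $\Gamma$ acts through a homomorphism
$\rho_t:\Gamma\to G_t$. The $\xi_i$ span the Lie algebra $\fg_t$, and $\Omega$ is
bi-invariant. The structure constants are holomorphic in $t$. So if $\fg_{t_k}$
is solvable (or perfect) for all $k$, then so is $\fg_t$ for all small $t\neq0$.
The radical, the nilradical and their central series vary holomorphically for
small $t\neq0$. Finally,
\begin{equation}\label{volume}
\text{the volume }\int_{X_t}|\Omega|^2\text{ has a finite positive limit as }t\to0.
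\end{equation}

\begin{remark}
The families in~\cite{AT} are only differentiable, over an interval.
Theorem~\ref{example} applies to them by restriction to real $t$, and
theorem~\ref{closed} holds for them too. Indeed, the $X_{t_k}$ are fibers over
points $s_k\to0$ of the Kuranishi space of $X_0$. A subsequence is Zariski dense
in an irreducible germ $B$. As in lemma~\ref{line}, the fibers outside a proper
analytic subset of $B$ are parallelizable, with solvable (or perfect) Lie
algebra. It remains to restrict to a disc through $0$ not contained in this
subset.
\end{remark}

\section{Limits and principal bundles}

We prove theorem~\ref{example}. The degeneration of bundles used below is the
classical one which takes $\mathbb P^1\times\mathbb P^1$ to a Hirzebruch surface.
Twisting by right translations also underlies the small deformations constructed
in~\cite{Ghys,Winkelmann}.

\begin{proof}
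Let $p:M\to E$ be a nonconstant map to an elliptic curve. Since $G$ is not
solvable, there is a homomorphism $SL(2,\CC)\to G$ with finite kernel. The closed
form $p^*dz$ vanishes on $[\fg,\fg]$. Hence the right action of $SL(2,\CC)$
preserves the fibers of $p$.

Let $L$ be a line bundle of degree at least two on $E$. Two sections without
common zero give an exact sequence
$$0\to L^{-1}\to\cO_E^{\oplus2}\to L\to0,$$
with class $e\in H^1(E,L^{-2})$. The extensions with classes $te$ form a rank two
bundle on $E\times\Delta$ with trivial determinant. It is trivial on
$E\times\{t\}$ for $t\neq0$, and it equals $L^{-1}\oplus L$ for $t=0$. Let $\cP$
be the corresponding principal $SL(2,\CC)$-bundle and put $\X=M_\cP$. Then
$X_t\simeq M$ for $t\neq0$.

The action of $SL(2,\CC)$ on $M$ is locally free. So the pull-back to $X_0$ of the
adjoint bundle $L^{-2}\oplus\cO_E\oplus L^2$ is a subbundle of $TX_0$. A nonzero
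section of $L^2$ thus gives a nonzero holomorphic vector field on $X_0$, which
vanishes over the zeros of the section. A parallelizable manifold has no such
field. Since $h^0(X_0,TX_0)\geq2\deg L$, we obtain infinitely many nonisomorphic
limits.
\end{proof}

\section{Limits and solvable groups}

We prove point (i) of theorem~\ref{closed}, by induction on $n$. The first step
is the usual argument for tori~\cite{AS,Catanese}.

\begin{proof}
Let $H_t$ be the nilradical of $G_t$ if $G_t$ is not nilpotent, and $[G_t,G_t]$
otherwise. It is nilpotent, and $G_t/H_t\simeq\CC^q$ with $q>0$. By (c), the
image of $\Gamma$ in $G_t/H_t$ is a lattice.

\emph{A fibration over a torus.} The elements of $\pi_*T^*$ which vanish on the
Lie algebras $\fh_t$ form a saturated submodule. Let $\omega_1,\dots,\omega_q$ be
a basis of it. These forms are closed on each fiber and linearly independent over
$\CC$ on $X_0$. Their periods define homomorphisms $p_t:\Gamma\to\CC^q$,
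holomorphic in $t\in\Delta$. Put $\Gamma_H=\bigcap_t\ker p_t$. Outside a
countable set of $t$ we have $\ker p_t=\Gamma_H$, so
$\Gamma/\Gamma_H\simeq\ZZ^{2q}$.

Suppose that $\mathrm{Re}\sum c_i\omega_i$ has zero periods on $X_0$. It is then
the differential of a pluriharmonic function on $X_0$, so all $c_i$ vanish. Hence
$p_0(\Gamma)$ spans $\CC^q$ over $\RR$. It follows that, for all small $t$, the
map $p_t$ embeds $\Gamma/\Gamma_H$ as a lattice. Integrating the $\omega_i$, we
get a holomorphic map $f:\X\to\mathcal A$ to a family of tori $A_t$. For $t\neq0$
it is a bundle with fiber $\Gamma_H\backslash H_t$. By continuity $f_0$ is
surjective.

Let $U\subset\mathcal A$ be a small polydisc around a regular value of $f_0$. By
induction, all fibers of $f$ over $U$ are parallelizable. They are nilmanifolds,
since nilpotency is a closed condition.

\emph{Vertical fields.} For $\delta\in\Gamma_H$ and $t\neq0$, let $\kappa(\delta)$
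be the right invariant field on $\tilde X_t$ given by $\log\rho_t(\delta)$. Over
$U$ it is the right invariant field of the fibers of $f$ whose time one map is
$\delta$. So it is holomorphic over $U$, including at $t=0$. By Laurent expansion
in $t$, it extends across the whole connected hypersurface $\tilde X_0$.

The fields $\kappa(\delta)$ span the tangent spaces to the fibers over $U$.
Choose $n-q$ of them which are independent at a point of $\tilde X_0$ over $U$.
The others are combinations of these with coefficients in $\cO$. So the
$\kappa(\delta)$ span on each $\tilde X_t$ a space $V_t$ of dimension $n-q$, on
which $\Gamma$ acts by a representation holomorphic in $t\in\Delta$.

For $t\neq0$ this representation is triangular by Lie's theorem. Its diagonal
characters extend holomorphically to $G_t$, so the corresponding flat line
bundles are trivial on $X_t$. These characters lie in a fixed finite set, because
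$V_t$ is a quotient of the complexified Malcev algebra of $\Gamma_H$. Let $t\to0$
along a sequence on which the characters are constant and the flags converge. By
lemma~\ref{line}, the flat bundle $\mathcal V$ on $X_0$ with monodromy $V_0$ is
an iterated extension of trivial line bundles. Consequently, a section of
$\mathcal V^*$ which vanishes at one point vanishes everywhere.

\emph{Conclusion.} Let $x\in X_0$ lie over $U$, and let $\theta$ be a holomorphic
one-form on $X_0$ vanishing at $x$. The section of $\mathcal V^*$ defined by
$\theta$ vanishes at $x$, hence identically. So $\theta$ vanishes on the general
fibers of $f_0$, and by (d) it comes from $A_0$. As it vanishes at $x$, it is
zero. Since $h^0(X_0,T^*X_0)\geq n$, there are $n$ holomorphic forms independent
at $x$, and lemma~\ref{line} applies.
\end{proof}

\section{Killing fields and algebraic dimension}\label{killing}

Let $\fk$ be the $\cO$-module of holomorphic vector fields on $\tilde\X$, defined
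over some smaller disc, which commute with $\xi_1,\dots,\xi_n$. We call them
\emph{Killing fields}. For $t\neq0$ they are right invariant on $G_t$, and we
identify them with elements of $\fg_t$, with the usual change of sign.

Evaluation along $\sigma$ shows that $\fk$ is free of rank at most $n$. It is a
Lie algebra on which $\Gamma$ acts. The quotient $\fk_0=\fk/t\fk$ is a Lie algebra
of vector fields on $\tilde X_0$. Its values span a subspace
$\fk_0(x)\subset T_xX_0$ at each point $x$.

\begin{lemma}\label{transitive}
If $\fk_0(x)=T_xX_0$ for some $x$, then $X_0$ is parallelizable.
\end{lemma}

\begin{proof}
A linear combination of the $\xi_i|_{X_0}$ commutes with $\fk_0$. If it vanishes
at $x$, it vanishes near $x$, so it is zero. Hence the $\xi_i$ are independent at
$x$.
\end{proof}

In the rest of this section \emph{we assume that $\fk$ has rank $n$}. Let
$\kappa_1,\dots,\kappa_n$ be a basis. Both $\Omega(\xi_1,\dots,\xi_n)$ and
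$\Omega(\kappa_1,\dots,\kappa_n)$ are nonzero functions of $t$. Let $m$ bound
their orders at $0$. Then $t^m$ times any local vector field is a holomorphic
combination of the $\xi_i$, and also of the $\kappa_j$.

Since $X_0$ is compact, there is an $r_0$ such that no nonzero element of $\fk_0$
vanishes to order $r_0$ at any point. Put $r=r_0+3m$. The next lemma replaces
Nomizu's integration of Killing generators~\cite{Nomizu}. In it, $\fm$ is the
maximal ideal of $\tilde\X$ at a point of $\tilde X_0$.

\begin{lemma}\label{approx}
Let $w$ be a germ of vector field with $[\xi_i,w]\equiv0$ modulo $\fm^r$ for all
$i$. Then there is $b\in\fk$ with $w\equiv b$ modulo $\fm^{r_0+1}$.
\end{lemma}

\begin{proof}
Use coordinates $(z,t)$ centered at the point, and write
$t^mw=\sum\varphi_j\kappa_j$. The hypothesis gives $t^m\,\xi_i\varphi_j\in\fm^r$,
and then $t^{2m}\partial_z\varphi_j\in\fm^r$. So the Killing field
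$a=\sum\varphi_j(0,t)\kappa_j$ satisfies $a\equiv t^mw$ modulo $\fm^{r-2m+1}$.

Suppose $a=t^la'$, with $l<m$ and $a'\in\fk\setminus t\fk$. Dividing by $t^l$ and
setting $t=0$, we find that $a'$ vanishes to order $r_0$ on $\tilde X_0$, which is
impossible. Hence $a=t^mb$ with $b\in\fk$, and $b\equiv w$ modulo $\fm^{r-3m+1}$.
\end{proof}

\begin{prop}\label{fibration}
There are a modification $\hat X\to X_0$, a projective manifold $Y$ and a
surjective holomorphic map $g:\hat X\to Y$ with connected fibers such that:

(i) at a general point $x$, the tangent space to the fiber of $g$ is $\fk_0(x)$;

(ii) the fundamental group of a general fiber acts on $\fk_0/[\fk_0,\fk_0]$
through a finite group.
\end{prop}

\begin{proof}
Let $J$ be the space of $r$-jets at the origin of vector fields on
$\CC^n\times\CC$ tangent to the first factor. Let $D$ be the group of
$(r+1)$-jets of biholomorphisms of $(\CC^n\times\CC,0)$ preserving $t$. Let $L$ be
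the group of $\cO$-linear automorphisms of $\fk/t^{r+1}\fk$ whose reduction
modulo $t$ preserves $[\fk_0,\fk_0]$. It has a natural representation $\chi$ on
$\fk_0/[\fk_0,\fk_0]$. The connected algebraic group $D\times L$ acts on
$$J^n\times\Hom_\cO(\fk,J).$$
A chart $c=(z,t)$ centered at a point of $\tilde X_0$ defines a point $\Phi(c)$ of
this space, given by the jets of the $\xi_i$ and of the Killing fields. A change
of chart acts through $D$, and a deck transformation acts through $L$.

Let $R$ be the Zariski closure of the union of the orbits of the $\Phi(c)$. It is
irreducible. By Rosenlicht's theorem~\cite{Rosenlicht}, finitely many invariant
rational functions are regular on a dense invariant Zariski open subset of $R$
and separate its orbits. Composing them with $\Phi$ gives a meromorphic map $I$
from $X_0$ to a projective space. On a dense Zariski open subset of $X_0$, two
points have the same image under $I$ exactly when they define the same orbit. We
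obtain $g$ from $I$ by resolution and Stein factorization.

(i) The flow of $b\in\fk$ preserves $t$ and the $\xi_i$, and it acts on $\fk$ by
$\exp(s\ad b)\in L$. So $I$ is constant along $\fk_0$.

Conversely, let $v$ be tangent at $x$ to a general fiber. Translate a chart along
a curve in the fiber tangent to $v$. The derivative of $\Phi$ consists of the
jets of the Lie derivatives along the constant field $v$. It is tangent to the
orbit, so it is also given by an element of the Lie algebra of $D\times L$.
Subtracting, we find a germ $w$ with $w(x)=v$, and an element $\lambda$ of the Lie
algebra of $L$, such that
\begin{equation}\label{jets}
[w,\xi_i]\equiv0,\qquad[w,a]\equiv\lambda a\pmod{\fm^{r+1}}
\end{equation}
for all $i$ and all $a\in\fk$. Let $b$ be given by lemma~\ref{approx}. Then
$v=b(x)\in\fk_0(x)$, which proves (i).

(ii) In the situation of \eqref{jets}, the Killing field $[b,a]-\lambda a$
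vanishes to order $r_0$ at $x$, so it lies in $t\fk$. Thus $\lambda\equiv\ad b$
modulo $t$, and $d\chi(\lambda)=0$.

Let $F$ be the part of a general fiber lying in the Zariski open set above. Its
fundamental group surjects onto that of the whole fiber. Let
$(D\times L)/\Sigma$ be the corresponding orbit. The case $v=0$ of the
computation shows that the algebraic group $\chi(\Sigma)$ has trivial Lie
algebra, so it is finite. The map $\Phi$ induces a $\pi_1(F)$-equivariant map from
the universal cover of $F$ to $\chi(L)/\chi(\Sigma)$. By the same computation its
derivative vanishes. It is therefore constant, and $\pi_1(F)$ acts through a
conjugate of $\chi(\Sigma)$.
\end{proof}

\begin{prop}\label{levi}
Let $\fs$ be the quotient of $\fg_{t_0}$ by its radical, for some $t_0\neq0$,
with its action of $\Gamma$. Assume given a $\Gamma$-equivariant surjection of Lie
algebras $\fk\otimes\cK\to\fs\otimes\cK$. Then the image of $\fk$ is
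$\fs\otimes\cO$.
\end{prop}

\begin{proof}
By density, the simple factors $\fs_i$ are irreducible and pairwise
nonisomorphic $\Gamma$-modules. The image of $\fk$ is a $\Gamma$-invariant
$\cO$-lattice, so by Burnside's theorem it equals
$\bigoplus t^{k_i}\fs_i\otimes\cO$. It is a Lie algebra, so $k_i\geq0$.

Suppose that $k_i>0$. Then the module $\fs_i$ is a quotient of
$\fk_0/[\fk_0,\fk_0]$. Let $\rho:\Gamma\to S_i$ be the action on $\fs_i$, where
$S_i$ is the adjoint group. By proposition~\ref{fibration}, $\rho$ has finite
image on a general fiber of $g$.

Pass to a finite cover of $\hat X$ on which the image of $\rho$ is torsion free.
Stein factorization and resolution give a map $g':X'\to Y'$ with connected fibers
onto a projective manifold, such that $\rho$ is trivial on the general fiber.
Thus $\rho$ descends to the set of regular values of $g'$. A small loop around a
divisor of critical values has a power which lifts to the boundary of a disc in
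$X'$. Its image under $\rho$ has finite order, so it is trivial. Hence
$\rho|_{\pi_1(X')}$ factors through $\pi_1(Y')$.

Let $U_i\subset S_i$ be a maximal compact subgroup. On $S_i/U_i$ there is the
invariant three-form $\mathrm{Im}\,B(u,[v,w])$, where $B$ is the Killing form. It
defines the degree three Borel class of any flat $S_i$-bundle. By Reznikov's
theorem~\cite{Reznikov}, this class vanishes for flat bundles on projective
manifolds. So it vanishes on $Y'$ and on $X'$. As $X'\to X_0$ has nonzero degree,
it vanishes on $X_0$, hence on $X_{t_0}$.

On $X_{t_0}$, however, this class is the image of a nonzero element under the
maps in real cohomology
$$H^3(\fs_i,\mathfrak u_i)\to H^3(\fs_i)\to H^3(\fg_{t_0})\to H^3(X_{t_0},\RR).$$
The first is injective because the compact dual fibration $U_i\times U_i\to U_i$
has a section. The second is injective by Levi's theorem, and the third by
averaging over $X_{t_0}$. This is a contradiction.
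\end{proof}

\section{Limits and perfect groups}

We now prove point (ii) of theorem~\ref{closed}.

\begin{proof}
Since $\fg_t$ is perfect, its radical $\fn_t$ is nilpotent and
$[\fg_t,\fn_t]=\fn_t$. Let $\Gamma_N$ consist of the $\gamma$ such that
$\rho_t(\gamma)\in N_t$ for all $t\neq0$. Outside a countable set of $t$ it is the
preimage of $N_t$ in $\Gamma$; call such $t$ \emph{general}. Let $\fn_\QQ$ be the
Malcev algebra of $\Gamma_N$. There are equivariant homomorphisms
$\iota_t:\fn_\QQ\to\fn_t$, holomorphic in $t\neq0$. By (c), they induce
isomorphisms $\fn_\QQ\otimes\RR\simeq\fn_t$ for general $t$.

For general $t$, the group $\Gamma/\Gamma_N$ is a cocompact lattice in the
complex semisimple group $G_t/N_t$. Such lattices are locally rigid~\cite{Weil}.
So the Lie algebra $\fg_t/\fn_t$, with its action of $\Gamma$, is constant up to
isomorphism near each general $t$. Its character is then constant on
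$\Delta\setminus\{0\}$. By density it is a semisimple $\Gamma$-module, so its
isomorphism class $\fs$ as a module does not depend on $t$.

\emph{The module $\fk$ has rank $n$.} The ideal
$\Ann(\fn_\QQ\otimes\CC)\cdot\Ann(\fs)$ of $\CC[\Gamma]$ annihilates every
$\fg_t$. It has finite codimension, because $\Gamma$ is finitely generated. Let
$\Lambda$ be the quotient algebra and $\mathcal L$ the corresponding flat bundle
on $\X$. The images of the equivariant maps $\Lambda\to\fg_t$ span $\fg_t$.

Viewed as maps to right invariant fields, these maps are the sections $\varphi$
of $\Hom(\mathcal L,T)$ on $X_t$ with $[\xi_i,\varphi]=0$ for all $i$. This is an
$\cO$-linear condition on $\pi_*\Hom(\mathcal L,T)$. For small $t\neq0$, its
solutions on $X_t$ are therefore restrictions of solutions on $\X$. The latter
take values in $\fk$, which thus has rank $n$.

Shrink $\Delta$ so that a basis of $\fk$ is defined over it. Fix a general $t_0$
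and take $\fs=\fg_{t_0}/\fn_{t_0}$. For $t$ near $t_0$ there is an equivariant
isomorphism of Lie algebras $\fg_t/\fn_t\to\fs$, unique by density. It is the
only solution of a polynomial system with coefficients meromorphic on $\Delta$,
so it is itself meromorphic on $\Delta$. By proposition~\ref{levi}, $\fk$ maps
onto $\fs\otimes\cO$. We identify $G_t/N_t$ with the simply connected group $S$ of
$\fs$. As $S$ has finite center, the map $\Gamma\to S$ does not depend on $t$.

\emph{The fields $\iota(\fn_\QQ)$ belong to $\fk$.} Let $\mathfrak N$ be the space
of holomorphic families $x(t)\in\fn_t$ defined for small $t\neq0$, with no growth
condition. Filter it by the lower central series $\mathfrak N^j$. Put
$$\mathfrak M=\{x\in\mathfrak N:[x,\fk]\subset\fk\}.$$
This space is $\Gamma$-invariant and contains $\fk\cap\mathfrak N$. It also
contains $\iota(\fn_\QQ)$, since for $\delta\in\Gamma_N$ the operator
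$\ad\iota(\log\delta)$ is a polynomial in the unipotent action of $\delta$.

An element $\gamma\in\Gamma$ acts on $\mathfrak N^j/\mathfrak N^{j+1}$ through its
image in $S$. This image is a product of exponentials of nilpotent elements of
$\fs$, which we lift to elements $e_l\in\fk$. So $\gamma$ acts on this quotient as
a polynomial in the $\ad e_l$ with constant term $1$. It follows that
$$(\gamma-1)(\mathfrak M\cap\mathfrak N^j)\subset
(\fk\cap\mathfrak N)+(\mathfrak M\cap\mathfrak N^{j+1}).$$
Hence a power of the augmentation ideal $\mathcal I$ of $\QQ[\Gamma]$ maps
$\mathfrak M$ into $\fk$. On the other hand, $[\fg_t,\fn_t]=\fn_t$ and density
give $\mathcal I\fn_t=\fn_t$. Taking $t$ general, we get
$\mathcal I\fn_\QQ=\fn_\QQ$. Therefore $\iota(\fn_\QQ)\subset\fk$.

\emph{Volumes.} Choose the basis $\kappa_j$ of $\fk$ to consist of lifts of a
basis of $\fs$ and of a basis of $\fk\cap\mathfrak N$. Let $\mu_t$ be the dual
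Haar form on $G_t$. For general $t$, the $\mu_t$-volume of $X_t$ is the product of
the covolume of the image of $\Gamma$ in $S$ and the covolume of $\Gamma_N$ in
$N_t$. The first factor is constant. The second is proportional to the real
determinant of the image under $\iota_t$ of a basis of $\fn_\QQ$. It is bounded,
because $\iota(\fn_\QQ)\subset\fk$.

Now $\Omega=\Omega(\kappa_1,\dots,\kappa_n)\,\mu_t$. By \eqref{volume}, the
function $\Omega(\kappa_1,\dots,\kappa_n)$ cannot vanish at $t=0$.
Lemma~\ref{transitive} finishes the proof.
\end{proof}

\section{Limits of a fixed manifold}

In this section $X_t\simeq M=\Gamma\backslash G$ for all $t\neq0$. By the theorem
of Fischer and Grauert~\cite{FG}, the family is locally trivial over
$\Delta\setminus\{0\}$. We use one fiber to identify $\pi_1(\X)$ with the lattice
$\Gamma$. Then every $\tilde X_t$ with $t\neq0$ has a $\Gamma$-equivariant
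biholomorphism onto $G$. Two such maps $u,u'$ differ by a right translation,
since $u^{-1}u'$ is a holomorphic map from $X_t$ to a closed subgroup of some
$GL(W)$. Sending $\sigma(t)$ to $1$, we obtain a holomorphic \emph{developing map}
$$\dev:\tilde\X\setminus\tilde X_0\to G.$$

The pull-back of a Haar form of $G$ has constant volume on the $X_t$. By
\eqref{volume}, it is the product of $\Omega$ by a unit of $\cO$. We may therefore
assume that it equals $\Omega$.

\begin{lemma}\label{dev}
(i) In any holomorphic representation of $G$, the map $\dev$ is meromorphic
along $\tilde X_0$.

(ii) If $H$ is a connected normal subgroup with $G/H$ solvable, then $\dev$
modulo $H$ extends holomorphically to $\tilde\X$.

(iii) The map $\dev$ extends holomorphically if and only if $X_0$ is
parallelizable. In that case it induces an isomorphism $\X\simeq M\times\Delta$.
\end{lemma}

\begin{proof}
Let $W$ be a representation of $G$ and $\cW$ the associated flat bundle on $\X$.
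Its sections on $X_t$, for $t\neq0$, are the maps $x\mapsto\dev(x)w$ with
$w\in W$. So evaluation along $\sigma$ is an injection $\pi_*\cW\to W\otimes\cO$
of modules of the same rank. This gives (i).

Suppose that every section of $\cW|_{X_0}$ vanishing at the base point is zero.
Then this injection is an isomorphism, and $\dev$ is holomorphic in
$\mathrm{End}(W)$. Its determinant has no zero off $\tilde X_0$ and equals $1$
along $\sigma$. So $\dev$ is holomorphic with values in $GL(W)$.

For (ii), embed $G/H$ as a closed subgroup of $GL(W)$. By Lie's theorem and
lemma~\ref{line}, $\cW|_{X_0}$ is an iterated extension of trivial line bundles.
So the supposition holds.

For (iii), embed $G$ as a closed subgroup of $GL(W)$, and assume that
$X_0=\Gamma\backslash G_0$ is parallelizable. The group $G_0$ acts by right
translations on the sections of $\cW|_{X_0}$, seen as equivariant maps
$G_0\to W$. The subspace of sections vanishing at $1$ is $\Gamma$-invariant. By
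density it is $G_0$-invariant, so it is zero. Thus $\dev$ extends. Conversely, if
$\dev$ extends, it pulls back the Haar form to $\Omega$. So it induces an
unramified cover $X_0\to M$, which is an isomorphism on fundamental groups.
\end{proof}

Taking $H$ trivial proves theorem~\ref{rigid} for solvable $G$. The other case of
that theorem follows from:

\begin{prop}\label{abelian}
If $X_0$ is not parallelizable, then $M$ maps holomorphically onto an abelian
variety of positive dimension.
\end{prop}

\begin{proof}
By lemma~\ref{dev}(i), the map $\dev$ identifies $\fk$ with an $\cO$-lattice in
$\fg\otimes\cK$. This lattice is $\Gamma$-invariant, hence $G$-invariant by
density. So $\fk$ is an ideal of the Lie algebra $\fk+\fg\otimes\cO$. By
proposition~\ref{levi} the quotient is solvable. Therefore $\fk$ contains the
last term $\fp$ of the derived series of $\fg$.

Put $Q=G/P$. By lemma~\ref{dev}(ii), $\dev$ induces a holomorphic map
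$u:\tilde\X\to Q$. We claim that $u$ is surjective on $\tilde X_0$. Identify
$\tilde X_0$ with $G$ by an equivariant diffeomorphism, and let $\bar h$ be the
image in $Q$ of $h\in G$. The map $h\mapsto\bar h^{-1}u(h)$ is
$\Gamma$-invariant, so it has compact image. The group $Q$ is diffeomorphic to a
vector space, so $G\to Q$ has a continuous section. The composite of $u$ with
this section is properly homotopic to the identity of $Q$. This proves the claim.

By Sard's theorem, $u$ is a submersion at a general point $x$ of $\tilde X_0$.
The contraction of $\Omega$ with a basis of $\fp$ is the pull-back by $u$ of a
right invariant volume form on $Q$. Hence the Killing fields in $\fp$ span
$\ker du$ at $x$.

The image in $\fq\otimes\cK$ of a Killing field is holomorphic at $t=0$, because
$u$ is. The values at $0$ of these images form an ideal of $\fq$. Let $\fh$ be
its preimage in $\fg$. Put $V=G/H$, and let $w:\tilde\X\to V$ be the map induced
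by $u$. Then $\fk_0(x)=\ker dw$ at a general point. By lemma~\ref{transitive}, $V$
has positive dimension.

Let $\theta$ be the pull-back by $w$ of the left Maurer--Cartan form of $V$. It
vanishes on the general fibers of the map $g:\hat X\to Y$ of
proposition~\ref{fibration}. By (d) it comes from $Y$, so it is closed on $X_0$.
Since it is generically surjective, the Maurer--Cartan equation shows that $V$
is abelian.

By Sard's theorem again, we can choose a general fiber of $g$ on whose lifts $w$
takes regular values of $w|_{\tilde X_0}$. Its image $F$ in $X_0$ is then a smooth
compact leaf of $\ker\theta$. The periods of $\theta$ vanish on $F$, and they do
not depend on $t$. So $(w,t)$ is a single valued submersion on a tubular
neighborhood of $F$ in $\X$, with $F$ as a compact fiber. The nearby fibers are
compact too. For $t\neq0$ they are orbits of $H$ in $M$.

Thus $H$ has compact orbits, and $A=M/H$ is a complex torus of positive
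dimension. The surjection $\hat X\to A$ induced by $w$ is constant on the general
fibers of $g$. So $A$ is dominated by the projective manifold $Y$, and it is an
abelian variety.
\end{proof}

It remains to prove theorem~\ref{classification}. Let now $H$, $Z$ and
$p:M\to Z$ be as in its statement. The group $H$ exists because the two
conditions defining it pass to the identity component of an intersection. Let
$M'=(\Gamma\cap H)\backslash H$ be the fiber of $p$.

The manifold $M'$ has no nonconstant map to a torus. Otherwise, the identity
component $H'$ of the kernel of the action of $H$ on the Albanese torus of $M'$
would be a proper subgroup containing $[H,H]$, with compact orbits. It would be
normalized by $\Gamma$, hence by $G$, and this contradicts the minimality of $H$.
By proposition~\ref{abelian} and lemma~\ref{dev}, \emph{the developing map of any
family with general fiber $M'$ is holomorphic at $t=0$}.

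By lemma~\ref{dev}(ii), $\dev$ induces a proper surjection
$f:\X\to Z\times\Delta$. For $t\neq0$, the map $f_t$ is the fibration $p$. The
next lemma uses the idea behind the approximate fibrations of Coram and
Duvall~\cite{CD}.

\begin{lemma}\label{section}
The map $f$ has a local holomorphic section near each point $(z,0)$.
\end{lemma}

\begin{proof}
Put $F=f_0^{-1}(z)$ and $k=\dim M'$. Identify the $X_t$ smoothly with $X_0$, so
that $f_t\to f_0$ uniformly. Let $B_\varepsilon$ be a small ball centered at $z$.
As $f_0$ is proper and analytic, the inclusion of $F$ in
$f_0^{-1}(B_\varepsilon)$ is a homotopy equivalence. For small $t\neq0$ we have
$$F\subset f_t^{-1}(B_{\varepsilon/2})\subset f_0^{-1}(B_\varepsilon),$$
and the middle space is homotopy equivalent to $M'$. So $H_*(F,\ZZ)$ is a retract
of $H_*(M',\ZZ)$.

Every component of $F$ has dimension at least $k$. It follows that $F$ is
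irreducible of dimension $k$, and that $f_t^{-1}(z)$ is homologous to $\pm F$ in
$f_0^{-1}(B_\varepsilon)$. Take a small polydisc transverse to $F$ at a smooth
point, and decrease $\varepsilon$ so that its boundary lies outside
$f_0^{-1}(B_\varepsilon)$. Its intersection number with $f_t^{-1}(z)$ is the local
degree of $f_0$ on the polydisc. This degree is therefore one. So $f$ is a
submersion at the center of the polydisc.
\end{proof}

We can now prove theorem~\ref{classification}.

\begin{proof}
If $\cP$ is trivial on $Z\times\{t\}$, the fiber of $M_\cP$ over $t$ is $M$.
Conversely, let $\X$ be a family as above.

Let $U$ be a small polydisc around $(z,0)$, and let $s:U\to\tilde\X$ be a lift of
a section of $f$. By lemma~\ref{dev}(ii), there is a holomorphic map
$\tau:U\to G$ equal to $\dev\circ s$ modulo $H$. For $t\neq0$ and $x$ over $U$,
put
$$m_U=(\dev\circ s)^{-1}\,\tau\in H,\qquad D_U(x)=\dev(x)\,m_U(f(x)).$$
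The map $D_U$ is $\Gamma$-equivariant. In a closed embedding $G\subset GL(W)$,
both $D_U$ and its inverse are meromorphic in $t$.

Let $z'$ be a regular value of $f_0$. Over a small disc $\{z'\}\times\Delta'$, the
fibers of $f$ form a family with general fiber $M'$. Its developing map is
$D_U\tau^{-1}$, which is therefore holomorphic at $t=0$. So a leading polar
coefficient of $D_U$, or of its inverse, vanishes over all regular values, hence
identically. Thus $D_U$ extends holomorphically with values in $G$.

It induces a proper holomorphic map $\phi_U$ from $f^{-1}(U)$ to the part of
$M\times\Delta$ over $U$, which is an isomorphism for $t\neq0$. Since $H$ is
unimodular, the map $x\mapsto x\cdot m_U(p(x),t)$ preserves the Haar form of $M$.
So $\phi_U$ pulls this form back to $\Omega$. It is therefore a local
biholomorphism, and being proper of degree one, an isomorphism.

On an overlap, $m_U^{-1}m_{U'}=D_U^{-1}D_{U'}$ is holomorphic at $t=0$. These
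functions are the cocycle of a principal $H$-bundle $\cP$ on $Z\times\Delta$,
which the $m_U$ trivialize for $t\neq0$. The $\phi_U$ glue to an isomorphism
$\X\simeq M_\cP$.
\end{proof}

\end{document}
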